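\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}
\begin{document}

\begin{center}
{\large\bf Exact Form Factors of the $q>4$ Potts Model\\ at the First Order Transition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the spin-spin correlation functions of the square lattice Potts
model at its transition point for every $q>4$, without taking a scaling limit.
Starting from the vertex operator description of the six-vertex model, we
obtain the form factors on any number of kinks and the complete spectral series
in the disordered and ordered phases. The two-kink form factors are explicit
infinite products. They give the exact large distance behaviour of the
correlators, amplitudes included, and reduce as $q\to4^+$ to those of the field
theory of Delfino and Cardy. The amplitude ratios become explicit functions of
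$q$. At $q=10$, where the field theory is off by up to 6\%, their two-kink
values agree with the series estimates to three digits.
\end{abstract}

\vspace{.5cm}
The square lattice ferromagnet with $q$ colours and Hamiltonian
\begin{equation}
H=-J\sum_{\langle r,r'\rangle}\delta_{s(r),s(r')}
\end{equation}
provides for $q>4$ the standard example of a first order transition in two
dimensions \cite{Wu}. At $T_c$ one disordered phase coexists with $q$ ordered
ones. The latent heat and magnetisation \cite{Baxter} and the correlation
length of the disordered phase \cite{BW} have long been known, and have now been
established rigorously \cite{DGHMT,DAlimonte}. Much is also known about the
interfaces between the phases \cite{DGO}.

The spin-spin correlators have not been solved. At distances well below the
correlation length, and for small $q-4$, they are described by perturbed complex
conformal field theory \cite{GRZ}. Their moments have been estimated from long
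expansions in $q^{-1/2}$ \cite{AT,Arisue}. On the scale of the correlation
length, the best analytic result we know of remains that of Delfino and Cardy
\cite{DC}. They used a renormalisation group argument to identify the limit
$q\to4^+$ with the $q=4$ case of the integrable field theory of
Ref.\,\cite{dilute}, and computed amplitude ratios from its two-kink form
factors. For $q>4$ they proposed to keep the same form factors and to adjust only
the colour multiplicities.

In this note we solve the problem on the lattice for all $q>4$ and all kink
numbers. The results are the spectral series (\ref{series}), the form factors
(\ref{general}) and (\ref{F}), and the decomposition (\ref{Go}) of the
correlators in the ordered phases. They are exact in the sense customary for
solvable lattice models. We take as input the vertex operator description of the
states of the infinite six-vertex model \cite{DFJMN,JM}, recalled below, which is
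standard but is not a mathematical theorem. No bootstrap assumption of
analyticity or minimality is added to it.

\vspace{.3cm}
We use the notation
\begin{equation}
\sqrt q=2\cosh\lambda\,,\qquad x=e^{-\lambda}\,,\qquad
\mu=\frac{\lambda}{\pi}\,,\qquad \Theta=\frac{\pi^2}{2\lambda}\,,
\end{equation}
together with $(z;b)=\prod_{n\geq0}(1-zb^n)$ and
$\{z\}=\prod_{n\geq0}(1-zx^{4n})^{n+1}$. The index $\alpha=o,d$ refers to the
ordered and disordered phases.

In the random cluster representation, let $\tau_\alpha(r)$ be the probability
that the sites $0$ and $r$ lie in the same cluster. In the ordered phase, let $P$
be the probability that $0$ lies in the infinite cluster, and $\tau_\infty(r)$
the probability that both sites do. Finite clusters are coloured uniformly and
independently. Hence the spin $\sigma_j=\delta_{s,j}-1/q$ has magnetisation
$M=(q-1)P/q$, and its connected correlators in the disordered phase and in the
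$i$-th ordered phase are
\begin{equation}
G_d=\frac{q-1}{q^2}\,\tau_d\,,\qquad
G_{ij}=\Big(\delta_{ij}-\frac1q\Big)^2(\tau_\infty-P^2)
+\frac{q-1}{q^2}\,(\tau_o-\tau_\infty)\,.
\label{ES}
\end{equation}
We write $G_o$ for the longitudinal correlator $G_{jj}$, and $G_T$ for the
transverse one, $i\neq j$.

The loops separating clusters from dual clusters define a height $h$ on sites and
dual sites \cite{BKW}. In the ordered phase, set $h=0$ on the infinite cluster.
On entering a loop, change $h$ by $\pm1$ with probability $x^{\mp1}/\sqrt q$,
independently for each loop. The result is the height function of the six-vertex
model with $a=b=1$, $c=2\cosh(\lambda/2)$, in the antiferroelectric state built
on the heights $0$ and $1$ (see \cite{GP}, and Proposition 2.1 of
\cite{DAlimonte}). The sites are the faces of even height. The dual sites are the
faces of odd height, and by duality their clusters are those of the disordered
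phase.

Inserting electric charges as in the Coulomb gas method \cite{Nienhuis}, we have
\begin{equation}
\tau_\alpha(r)=\big\langle(-ix)^{h(r)}\,(ix)^{h(0)}\big\rangle\,,
\label{electric}
\end{equation}
where both faces are even for $\alpha=o$ and odd for $\alpha=d$. Indeed, a loop
around only one of the points contributes
$[x^{-1}(\pm ix)+x(\pm ix)^{-1}]/\sqrt q=0$, and a loop around both contributes
$[x^{-1}x^2+x\,x^{-2}]/\sqrt q=1$. The right hand side is therefore the
probability that no loop separates the points.

\vspace{.3cm}
We now state what we take from Refs.\,\cite{DFJMN,JM}. The states on a half-line
ending at a given face are labelled by the height $h$ of that face and by a
vector in the Fock space of oscillators
$[b_m,b_n]=\delta_{m+n,0}(1+x^{-2|m|})/m$. The product of the four corner
transfer matrices around the face is ${\cal D}=x^{4N+h(h-1)}$, where $N$ is the
oscillator level. The excitations are kinks with a rapidity
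$\theta\in[-\Theta,\Theta]$ and an index $a=\pm$. With $v=e^{-2i\mu\theta}$, and
$T$ the operator raising $h$ by one, they are created by\footnote{The $Z_a$ are
$v^{a/4}$ times the type II operators $\Psi^*_a$ of \cite{JM} with deformation
parameter $-x$, up to a similarity transformation which drops out of the traces.}
\begin{align}
Z_-(\theta)&=\exp\Big(-\sum_{n>0}\frac{b_{-n}v^n}{x^n+x^{-n}}\Big)
\exp\Big(\sum_{n>0}\frac{b_{n}v^{-n}}{x^n+x^{-n}}\Big)\,T^{-1}v^{1/4-h/2}\,,
\nonumber\\
Z_+(\theta)&=\oint\frac{dw}{2\pi i}\,
\big[X(w)Z_-(\theta)+x^{-1}Z_-(\theta)X(w)\big]\,,\label{Z}\\
X(w)&=\exp\Big(\sum_{n>0}b_{-n}w^n\Big)
\exp\Big(-\sum_{n>0}b_nw^{-n}\Big)\,T^2w^h\,.\nonumber
\end{align}
The $n$-kink states resolve the identity with the measure
$\frac{1}{n!}\prod_j\frac{d\theta_j}{2\pi}$. The matrix elements of a function of
the height are
\begin{equation}
\langle\alpha|O(h)|\theta_1\ldots\theta_{2n}\rangle_{a_1\ldots a_{2n}}=
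\left[2\mu\,\frac{(x^4;x^4)}{(x^2;x^4)}\right]^n
\frac{\tr_\alpha\big[{\cal D}\,O(h)Z_{a_1}(\theta_1)\cdots
Z_{a_{2n}}(\theta_{2n})\big]}{\tr_\alpha{\cal D}}\,,
\label{trace}
\end{equation}
where $\tr_o$ runs over even $h$ and $\tr_d$ over odd $h$. Each kink contributes
$e^{-ip(\theta)}$ to the eigenvalue of the shift by one column, and
$e^{-ip(\theta-i\pi/2)}$ to that of the row transfer matrix, with
\begin{equation}
e^{-ip(\theta)}=v^{1/2}\,\frac{(-x/v;x^4)(-x^3v;x^4)}{(-xv;x^4)(-x^3/v;x^4)}\,.
\label{p}
\end{equation}

To write the $S$-matrix, introduce the orthogonal vectors
\begin{equation}
|s\rangle=x^{-1/2}|{+-}\rangle+x^{1/2}|{-+}\rangle\,,\qquad
|t\rangle=x^{1/2}|{+-}\rangle-x^{-1/2}|{-+}\rangle\,,
\end{equation}
both of squared norm $\sqrt q$, and the Temperley--Lieb generator
$e=|s\rangle\langle s|$. Two kinks with rapidity difference $\theta$ are
exchanged by the matrix $S_0(\theta)[1+f(\theta)e]$, where, with
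$z=e^{2i\mu\theta}$,
\begin{equation}
f(\theta)=\frac{\sin\mu\theta}{\sin\mu(i\pi-\theta)}\,,\qquad
S_0(\theta)=z^{-1/2}\frac{\varphi(z)}{\varphi(1/z)}\,,\qquad
\varphi(z)=\frac{(z;x^4)}{(x^2z;x^4)}\,.
\label{S}
\end{equation}
Finally, the quantum group $U_{-x}(sl_2)$ which acts on the arrows of a row acts
on the kinks as on particles of spin $1/2$, with $|s\rangle$ as the singlet. This
completes the input.

\vspace{.3cm}
Let $F^\alpha(\theta_1,\ldots,\theta_{2n})\in({\mathbb C}^2)^{\otimes2n}$ be the
matrix element (\ref{trace}) of $O=(ix)^h$. It depends only on rapidity
differences. A displacement $r=(r_1,r_2)$ on the Potts lattice amounts to
$r_1+r_2$ columns and $r_1-r_2$ rows of the six-vertex lattice. Take
$r_1\geq0\geq r_2$, insert the kink states in (\ref{electric}), and shift all
rapidities by $-i\pi/4$. The integrand is periodic and no pole of the eigenvalues
is crossed. Using $e^{-ip(\theta-i\pi)}=e^{ip(\theta)}$ we find
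\begin{equation}
\tau_\alpha(r)=\sum_{n\geq0}\frac{1}{(2n)!}\int_{-\Theta}^{\Theta}
\prod_{j=1}^{2n}\left[\frac{d\theta_j}{2\pi}\,
e^{-|r_1|E(\theta_j)-ir_2k(\theta_j)}\right]
\|F^\alpha(\theta_1,\ldots,\theta_{2n})\|^2\,,
\label{series}
\end{equation}
where $k(\theta)+iE(\theta)=2p(\theta+i\pi/4)$. Reflection symmetry and the
reality of $\tau_\alpha$ extend this formula to all $r$.

The dispersion relation is the one known from the equilibrium crystal shape
\cite{Fujimoto}. The properties we need follow from (\ref{p}) by Poisson
summation:
\begin{equation}
p'(\theta)=\mu\Big[1+2\sum_{n>0}(-1)^n\frac{\cos2n\mu\theta}{\cosh n\lambda}\Big]
=\sum_{l\in{\mathbb Z}}\frac{1}{\cosh(\theta-(2l+1)\Theta)}\,.
\label{pprime}
\end{equation}
The real part of $p'$ is positive for $|{\rm Im}\,\theta|<\pi/2$. Thus $E>0$, and
the odd function $k$ increases monotonically by $2\pi$ over a period. The odd
elliptic function $E'$ has periods $2\Theta$ and $2\pi i$ and four poles per
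cell, so its only zeros are simple ones at the four half-periods. The Fourier
series gives $E(0)<E(\Theta)$. Therefore $E$ has a single, non-degenerate minimum
$m=E(0)$.

The form factors are traces twisted by the zero mode, like those used by Lukyanov
for the sine-Gordon exponential fields \cite{Lukyanov}. In our case
${\cal D}\,(ix)^h=x^{4N+h^2}i^h$. For $n=0$ we get $F^d=0$ and
\begin{equation}
F^o=P=\frac1\psi\sum_{h\ {\rm even}}i^hx^{h^2}=\frac{(x^2;x^4)}{(-x^4;x^4)}\,,
\qquad\psi=\sum_{h\ {\rm even}}x^{h(h-1)}\,,
\end{equation}
which is Baxter's magnetisation \cite{Baxter,DAlimonte}.

For $n>0$, normal ordering of $Z_-Z_-$, $Z_-X$, $XZ_-$ and $XX$ produces the
respective factors
\[
v^{1/2}\varphi(v'/v)\,,\qquad(v-w/x)^{-1}\,,\qquad(w-v/x)^{-1}\,,\qquad
(w-w')(w-w'/x^2)\,.
\]
Under the trace, the oscillator part $C(u)$ of each contraction, with $u$ the
ratio of the arguments, becomes $C(u)\prod_{l>0}C(x^{4l}u)C(x^{4l}/u)$. Each
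operator also acquires a self-contraction $\prod_{l>0}C(x^{4l})$. The products
are expressed through
\begin{gather}
\Phi(u)=\frac{\{u\}\{x^4/u\}}{\{x^2u\}\{x^6/u\}}\,,\qquad
U(u)=\frac{1}{(u/x;x^4)\,(1/(xu);x^4)}\,,\nonumber\\
Y(u)=(u/x^2;x^2)\,(x^2/u;x^2)\,.
\end{gather}
The form factor vanishes unless the set $A=\{j:a_j=+\}$ has $n$ elements, and
then
\begin{align}
F^\alpha_{a_1\ldots a_{2n}}={}&\frac1\psi
\left[\frac{2\mu\,(x^2;x^2)^2}{\Phi(x^2)}\right]^n
\prod_jv_j^{1/4}\prod_{j<j'}v_j^{1/2}\Phi(v_{j'}/v_j)\nonumber\\
&\times\oint\prod_{l\in A}\frac{dw_l}{2\pi i}\,
\prod_{l<l'}w_l^2\,Y(w_{l'}/w_l)\,
\sum_hx^{h^2}\Big(i\prod_{l\in A}w_l\prod_jv_j^{-1/2}\Big)^h\label{general}\\
&\times\prod_{l\in A}\bigg[(1-x^{-2})\,v_l\prod_{j<l}\Big(w_l-\frac{v_j}x\Big)
\prod_{j>l}\Big(v_j-\frac{w_l}x\Big)\prod_j\frac{U(w_l/v_j)}{v_jw_l}\bigg]\,.
\nonumber
\end{align}
Here $h$ is even for $\alpha=o$ and odd for $\alpha=d$. The contours enclose the
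poles at $v_jx^{-1},v_jx^3,v_jx^7,\ldots$ and exclude those at
$v_jx,v_jx^{-3},v_jx^{-7},\ldots$\,.

\vspace{.3cm}
For two kinks the integral can be done. With $\theta=\theta_1-\theta_2$ and
$z=v_2/v_1$, the result is
\begin{equation}
F^o=F(\theta)\,|s\rangle\,,\qquad F^d=iF(2\pi i-\theta)\,|t\rangle\,,
\label{two}
\end{equation}
\begin{equation}
F(\theta)=2\mu P\,\Big(\frac{z}{x^2}\Big)^{1/4}\,
\frac{(x^4;x^4)}{(z/x^2;x^8)\,(x^6/z;x^8)}\,\frac{\Phi(z)}{\Phi(x^2)}\,.
\label{F}
\end{equation}
To prove it we derive the lattice counterparts of the form factor equations of
Ref.\,\cite{dilute}, and show that their solution is unique.

Write $F^o=F_s(\theta)|s\rangle+F_t(\theta)|t\rangle$. Carrying the first operator
around the trace with $x^{4N+h^2}Z_a(\theta)=Z_a(\theta-2\pi i)\,x^{4N+h^2}$ gives
$F^d_{ab}(\theta)=i^aF^o_{ba}(2\pi i-\theta)$, that is
\begin{equation}
F^d=iF_s(2\pi i-\theta)\,|t\rangle-iF_t(2\pi i-\theta)\,|s\rangle\,.
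\label{cyclic}
\end{equation}
The twist $i^h$ thus interchanges the two eigenvectors of the $S$-matrix, which
makes the problem scalar. By (\ref{S}), the ratio of a component at $\theta$ to
the same component at $-\theta$ is, in either phase,
\begin{equation}
S_0(\theta)\quad\mbox{along }|t\rangle\,,\qquad\quad
S_0(\theta)\,z\,\frac{1-1/(zx^2)}{1-z/x^2}\quad\mbox{along }|s\rangle\,.
\label{watson}
\end{equation}

The analytic structure is read from (\ref{general}) with $v_1=1$, $v_2=z$. The
function $z^{-1/4}F^o$ is single valued in $z$. In the annulus
$x^4\leq|z|\leq1$, which is the strip $0\leq{\rm Im}\,\theta\leq2\pi$, the factor
$\Phi$ is regular and the contour is pinched only at $z=x^2$. The pinches lie at
$w=x^{-1},x,x^3$, each between two simple poles. At the first and third the sum
over even $h$ vanishes, its terms cancelling in pairs. At the second it equals
$\psi P$. The singular part is then the residue at $w=z/x$, where
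\[
{\rm Res}\ \frac{U(w)\,U(w/z)}{w}\simeq
\frac{1}{(1-x^{-2})^2\,(x^2;x^2)^2\,(1-z/x^2)}\,.
\]
Collecting the other factors, the only singularity in the annulus is
\begin{equation}
F^o\simeq\frac{2\mu P}{1-z/x^2}\,|s\rangle\,,\qquad z\to x^2\,.
\label{residue}
\end{equation}
Both ratios in (\ref{watson}) equal $-1$ at $\theta=0$. Hence $F_s$ and $F_t$
vanish at $z=1$ and, by (\ref{cyclic}), at $z=x^4$.

Now $\Phi(x^4/z)=\Phi(z)$ and $\Phi(z)/\Phi(1/z)=\varphi(z)/\varphi(1/z)$. It
follows that $F(\theta)$ obeys the second relation in (\ref{watson}) and
$F(2\pi i-\theta)$ the first. In the annulus, $F$ has the pole (\ref{residue}),
simple zeros at $z=1$ and $z=x^4$, and no other zeros or poles. So $F_s/F$ is
holomorphic in the closed strip, even about $\theta=0$ and about
$\theta=2\pi i$, and has period $2\Theta$. It is an entire elliptic function,
hence a constant, and (\ref{residue}) shows that the constant is $1$. The ratio
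$F_t(\theta)/F(2\pi i-\theta)$ has the same properties, except that it changes
sign under $\theta\to\theta+2\Theta$. It therefore vanishes, and (\ref{two})
follows.

\vspace{.3cm}
In the ordered phases, Eq.\,(\ref{ES}) also requires $\tau_\infty$, for which
loops around both points must be forbidden. Electric charges cannot do this, but
a reweighting of the terms of (\ref{series}) can. Let $\Pi_\ell$ be the
orthogonal projector on total $U_{-x}(sl_2)$ spin $\ell$. Let $\tau_\ell$ be the
sum of the terms $n\geq1$ of (\ref{series}), with $F^\alpha$ replaced by
$\Pi_\ell F^o$. We claim that only even $\ell$ contribute, and that
\begin{equation}
\tau_\infty-P^2=\sum_{\ell\ {\rm even}}c_\ell\,\tau_\ell\,,\qquad
c_\ell=(-1)^{\ell/2}\prod_{j=1}^{\ell/2}
\frac{\sinh(4j-2)\lambda}{\sinh4j\lambda}\,.
\label{cl}
\end{equation}

Cut a finite domain along a row between $0$ and $r$, crossing $2L$ loop strands.
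A configuration in either half defines a non-crossing pairing of $2L$ points,
with a mark in the region containing $0$ or $r$. There are $\binom{2L}{L}$ such
marked pairings. The Temperley--Lieb algebra acts on them, a closed loop around
the mark having weight zero. Summing over heights as in (\ref{electric}) maps
them to vectors of zero total arrow in $({\mathbb C}^2)^{\otimes2L}$: an arc
becomes $i|t\rangle$ if it covers the mark and $|s\rangle$ otherwise. This map
commutes with the algebra. For $q>4$ its target is the sum of inequivalent
irreducible modules, one for each spin $\ell=0,\ldots,L$ \cite{PS}.

Let ${\cal A}$ add an outermost arc covering the mark, so that it multiplies
squared norms by $\sqrt q$. For $L=\ell$, the vector $\omega_\ell$ of spin $\ell$
is the one annihilated by all the generators $e$. Its components are $(-x)^I$,
where $I$ counts the pairs $j<j'$ with $a_j=+$ and $a_{j'}=-$. Adding the outer
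indices $+,-$ raises $I$ by $2\ell+1$, and adding $-,+$ leaves it unchanged. Thus
\[
\|\omega_\ell\|^2=\prod_{j=1}^{\ell}\frac{1-x^{2\ell+2j}}{1-x^{2j}}\,,\qquad
|\langle\omega_{\ell+1}|{\cal A}\omega_\ell\rangle|
=x^{-1/2}(1+x^{2\ell+2})\,\|\omega_\ell\|^2\,,
\]
and consequently
\begin{equation}
\frac{\|\Pi_{\ell+1}{\cal A}\omega_\ell\|^2}{\|\omega_\ell\|^2}=
\frac{\sinh(2\ell+2)\lambda}{\sinh(2\ell+1)\lambda}\,.
\label{up}
\end{equation}

Since (\ref{up}) does not vanish and ${\cal A}$ changes the spin by at most one,
$\ell$ nested arcs over the mark have a component of spin $\ell$. Placing further
arcs beside them tensors with singlets. The map from pairings to vectors is
therefore onto, and it is bijective because the dimensions agree. The algebra
preserves the parity of the number of arcs over the mark, so the module of spin
$\ell$ consists of pairings for which this number has the parity of $\ell$. In
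the ordered phase it is even. It also follows that ${\cal A}\omega_\ell$ contains
only the spins $\ell\pm1$. The weight of $\ell-1$ is $\sqrt q$ minus (\ref{up}),
which equals $\sinh2\ell\lambda/\sinh(2\ell+1)\lambda$.

Now glue the two halves. Give weight $\sqrt q$ to loops around neither mark, $0$
to loops around exactly one, and $\eta$ to loops around both. This defines a
hermitian form for which the generators $e$ are self-adjoint, and which is the
ordinary scalar product when $\eta=\sqrt q$. By Schur's lemma it is represented
by an operator $\sum_\ell c_\ell(\eta)\Pi_\ell$. Tensoring with $|s\rangle$
multiplies all these forms by $\sqrt q$, so $c_\ell(\eta)$ does not depend on $L$
and $c_0=1$. Applying ${\cal A}$ to both halves multiplies the form by $\eta$.
Evaluating it on ${\cal A}\omega_\ell$ gives
\begin{equation}
\eta\,\sinh[(2\ell+1)\lambda]\,c_\ell=\sinh[(2\ell+2)\lambda]\,c_{\ell+1}
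+\sinh[2\ell\lambda]\,c_{\ell-1}\,.
\end{equation}
This is the recursion of the continuous $q$-Legendre polynomials with base $x^4$,
known as spherical functions of the quantum group \cite{Koornwinder}. The choice
$\eta=0$ selects $\tau_\infty$ and gives the coefficients in (\ref{cl}). In the
infinite system the spin of a row is the spin of the kink state, by our input,
and (\ref{cl}) follows. Substituting in (\ref{ES}),
\begin{equation}
G_o=\frac{q-1}{q^2}\sum_{\ell\ {\rm even}}[1+(q-2)c_\ell]\,\tau_\ell\,,\qquad
G_T=\frac{1}{q^2}\sum_{\ell\ {\rm even}}[q-1-(q-2)c_\ell]\,\tau_\ell\,.
\label{Go}
\end{equation}

Notice that $c_2=-1/(q-2)$, so that spin 2 drops out of the longitudinal
correlator. Since $|c_\ell|$ decreases with $\ell$, all the weights in (\ref{Go})
are non-negative. Spin $\ell$ needs at least $2\ell$ kinks. The relation
$G_T\simeq G_o/(q-1)^2$ proposed in \cite{DC} is therefore exact for the two-kink
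terms at every $q>4$, and (\ref{Go}) gives all the corrections to it.

\vspace{.3cm}
The large distance behaviour follows at once. The two-kink weights in
(\ref{series}) are
\begin{equation}
\rho_o(\theta)=\sqrt q\,|F(\theta)|^2\,,\qquad
\rho_d(\theta)=\sqrt q\,|F(2\pi i-\theta)|^2\,,
\end{equation}
and both vanish quadratically at $\theta=0$. Along a lattice axis the terms with
four or more kinks add up to at most $e^{-4mr}$, because the weights are positive
and $\tau_\alpha(0)=1$. Laplace's method then gives, as $r\to\infty$,
\begin{equation}
\begin{pmatrix}G_d\\ G_o\end{pmatrix}\sim\frac{q-1}{q^{3/2}}
\begin{pmatrix}|F'(2\pi i)|^2\\ (q-1)\,|F'(0)|^2\end{pmatrix}
\frac{e^{-2mr}}{2\pi\,[E''(0)\,r]^2}\,.
\label{OZ}
\end{equation}
The zeros of $F$ are simple, so neither amplitude vanishes. Hence
$\xi_o=\xi_d=1/2m$ for all $q>4$, as conjectured by Janke and Kappler \cite{JK}.
The ratio of the amplitudes is
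\begin{equation}
\lim_{r\to\infty}\frac{G_d(r)}{G_o(r)}=\frac{q-4}{q-1}\,
\prod_{n\geq0}\left(\frac{1-x^{8n+6}}{1-x^{8n+2}}\right)^4.
\label{ratio}
\end{equation}
This equals $1.402$ at $q=5$ and $1.139$ at $q=10$. It tends to $1$ as
$q\to\infty$, and to $[\Gamma(1/4)/\Gamma(3/4)]^4/48=1.596$ as $q\to4^+$.

\vspace{.3cm}
The scattering data of Ref.\,\cite{DC} can now be obtained from the lattice by
letting $\lambda\to0$ at fixed $\theta$. Equation (\ref{pprime}) gives
$(E,k)\simeq m(\cosh\theta,\sinh\theta)$ with $m\simeq4\sqrt2\,e^{-\Theta}$. For
$0<{\rm Im}\,\theta<2\pi$,
\begin{equation}
\ln\frac{\Phi(z)}{\Phi(x^2)}=\sum_{n>0}
\frac{e^{n\lambda}\sin^2[n\mu(i\pi-\theta)]}{n\cosh n\lambda\,\sinh2n\lambda}
\ \longrightarrow\ \int_0^\infty\frac{du}{u}\,
\frac{e^{u/2}\sin^2[(i\pi-\theta)\frac{u}{2\pi}]}{\cosh\frac u2\,\sinh u}\,.
\end{equation}
The integral is the logarithm of the function $F_0(\theta)$ of \cite{DC}, with
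the factor $-i\sinh(\theta/2)$ absorbed in the exponent. The products with base
$x^8$ in (\ref{F}) become gamma functions, and with $y=\theta/4\pi i$
\begin{equation}
\frac{F(\theta)}{P}\ \longrightarrow\
\frac{\Gamma(y-\frac14)\,\Gamma(\frac34-y)}{4\pi^{3/2}}\,F_0(\theta)
=-\frac{\Upsilon_+(\theta)\,F_0(\theta)}{2\Upsilon_+(i\pi)\cosh\frac\theta2}\,.
\end{equation}
Here $\Upsilon_+=\Gamma(\frac34)^2/[\Gamma(\frac14+y)\Gamma(\frac54-y)]$ is the
function so named in \cite{DC}, and we used the reflection formula. By (\ref{Go})
the form factor of $\sigma_j$ in the $j$-th phase is $q^{1/4}MF/P$ up to a phase,
so it tends to that of Delfino and Cardy, normalisation included. In the colour
basis, $e$ has matrix elements $1/\sqrt q$ between the vacuum sequences $0i0$ and
$0j0$, and equals $\sqrt q\,\delta_{ij}$ on $i0j$. Equation (\ref{S}) then tends
to their four scattering amplitudes, again up to phases.

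\vspace{.3cm}
At finite $q$, the two-kink contribution to the susceptibilities is a single
integral. The sum over $r_2$ sets $\theta_2=-\theta_1$ and the sum over $r_1$ is
geometric, so that
\begin{equation}
\chi_d\simeq\frac{q-1}{q^2}\,I_d\,,\quad
\chi_o\simeq\Big(\frac{q-1}{q}\Big)^2I_o\,,\qquad
I_\alpha=\int_{-\Theta}^{\Theta}\frac{d\theta}{4\pi}\,
\rho_\alpha(2\theta)\,\frac{\coth E(\theta)}{k'(\theta)}\,.
\label{chi}
\end{equation}
The omitted terms are non-negative, and these values are therefore lower bounds.
In the same approximation $\xi_{2nd}^2=\sum_r|r|^2G(r)/4\chi$ is the average of
$1/(4\sinh^2E)$ with the weight appearing in $I_\alpha$.

The large $q$ expansion provides independent tests. From (\ref{F}), with
$\phi=2\mu\theta$,
\begin{align}
\rho_d/8\mu^2&=1-(1-3x^2)\cos\phi-(3x^2-6x^4)\cos2\phi-6x^4\cos3\phi+O(x^6)\,,
\nonumber\\
\rho_o/8\mu^2&=x^2\big[1+x^2-(1-x^2)\cos\phi-2x^2\cos2\phi\big]+O(x^6)\,.
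\end{align}
The two-kink term thus exhausts the sum rule $\tau_d(0)=1$ up to $O(q^{-3})$. For
nearest neighbours it gives $\tau_d=x+x^2-x^3-2x^5-x^6+O(x^7)$, which is the
expansion that follows from Baxter's internal energy. For the second moments it
gives
\begin{align}
\sum_r|r|^2G_d&=4q^{-3/2}+44q^{-2}+336q^{-5/2}+2064q^{-3}+\ldots\,,\nonumber\\
\sum_r|r|^2G_o&=4q^{-3/2}+44q^{-2}+344q^{-5/2}+2140q^{-3}+\ldots\,.
\end{align}
All eight coefficients coincide with those in Table 1 of Ref.\,\cite{Arisue}.

Our Table 1 contains the four ratios studied in \cite{DC}, where
$R_1=(q-1)\chi_d/(q\chi_o)$ and $R_2=\chi_o/(M\xi)^2$. The integrands in
(\ref{chi}) are analytic and periodic, so the trapezoidal rule converges
exponentially. We evaluated them by hand and quote three digits.

\begin{center}
\begin{tabular}{|c||c||c|c||c|c|}\hline
 & $q\to4^+$ & \multicolumn{2}{c||}{$q=5$} & \multicolumn{2}{c|}{$q=10$}\\
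 & Ref.\,\cite{DC} & Eq.\,(\ref{chi}) & Series & Eq.\,(\ref{chi}) & Series\\ \hline
$\xi_{2nd}^{(d)}/\xi$ & 0.6744 & 0.672 & 0.671(3) & 0.659 & 0.6587(1)\\
$\xi_{2nd}^{(o)}/\xi_{2nd}^{(d)}$ & 0.9340 & 0.934 & 0.934(7) & 0.958 & 0.9579(2)\\
$R_1$ & 0.855 & 0.803 & 0.810(5) & 0.804 & 0.80399(1)\\
$R_2$ & 0.0579 & 0.0594 & 0.0589(2) & 0.0578 & 0.05784(1)\\ \hline
\end{tabular}
\end{center}
{\bf Table 1.} Amplitude ratios at $T_c$ in the two-kink approximation. The series
estimates are those compiled in Ref.\,\cite{DC} from the expansions of
Refs.\,\cite{AT,Arisue}.

\vspace{.5cm}
At $q=10$ all four ratios agree with the series to the digits we quote. At $q=5$
the correlation length is about 2500 lattice spacings, and yet $R_1$ lies 6\%
below its limiting value. The reason is that the form factors depend on $q$
through $\lambda$, which vanishes only as $1/\ln\xi$. Our $R_2$ at $q=5$, which is
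a lower bound, exceeds the series estimate by a little over twice the quoted
error. The product $R_1R_2$, which does not involve $\chi_o$, is $0.0477$ in both
columns. This indicates that the extrapolated series underestimates $\chi_o$ at
$q=5$ by slightly less than 1\%.

To summarise, the spin-spin correlators of the Potts model at its first order
transition are given, for all $q>4$ and all separations, by spectral series whose
terms we have determined explicitly. The closed form of the first term fixes the
large distance behaviour and accounts for the dependence of the amplitude ratios
on $q$. We have not summed the series, nor treated the energy correlator.

\begin{thebibliography}{99}
\bibitem{Wu} R.B. Potts, Proc. Camb. Phil. Soc. {\bf 48} (1952) 106;
F.Y. Wu, Rev. Mod. Phys. {\bf 54} (1982) 235.
\bibitem{Baxter} R.J. Baxter, J. Phys. {\bf C 6} (1973) L445;
J. Phys. {\bf A 15} (1982) 3329.
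\bibitem{BW} E. Buffenoir and S. Wallon, J. Phys. {\bf A 26} (1993) 3045;
C. Borgs and W. Janke, J. Physique I {\bf 2} (1992) 2011.
\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and
V. Tassion, arXiv:1611.09877.
\bibitem{DAlimonte} L. D'Alimonte, arXiv:2612.13690.
\bibitem{DGO} M. Dober, A. Glazman and S. Ott, arXiv:2604.21669;
I. Manolescu and M. Mohanarangan, arXiv:2603.16318.
\bibitem{GRZ} V. Gorbenko, S. Rychkov and B. Zan, SciPost Phys. {\bf 5} (2018) 050;
see also J.L. Jacobsen and K.J. Wiese, arXiv:2606.18125.
\bibitem{AT} H. Arisue and K. Tabata, Nucl. Phys. {\bf B 546} (1999) 558.
\bibitem{Arisue} H. Arisue, hep-lat/0001010.
\bibitem{DC} G. Delfino and J. Cardy, Phys. Lett. {\bf B 483} (2000) 303,
hep-th/0002122.
\bibitem{dilute} G. Delfino, Nucl. Phys. {\bf B 554} (1999) 537, hep-th/9903082.
\bibitem{DFJMN} B. Davies, O. Foda, M. Jimbo, T. Miwa and A. Nakayashiki,
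Commun. Math. Phys. {\bf 151} (1993) 89.
\bibitem{JM} M. Jimbo and T. Miwa, {\em Algebraic Analysis of Solvable Lattice
Models} (AMS, Providence, 1995).
\bibitem{BKW} R.J. Baxter, S.B. Kelland and F.Y. Wu, J. Phys. {\bf A 9} (1976) 397.
\bibitem{GP} A. Glazman and R. Peled, arXiv:1909.03436.
\bibitem{Nienhuis} B. Nienhuis, J. Stat. Phys. {\bf 34} (1984) 731.
\bibitem{Fujimoto} M. Fujimoto, J. Phys. {\bf A 30} (1997) 3779;
S.B. Rutkevich, cond-mat/0204069.
\bibitem{Lukyanov} S. Lukyanov, Mod. Phys. Lett. {\bf A 12} (1997) 2543.
\bibitem{PS} V. Pasquier and H. Saleur, Nucl. Phys. {\bf B 330} (1990) 523;
P.P. Martin, {\em Potts Models and Related Problems in Statistical Mechanics}
(World Scientific, Singapore, 1991).
\bibitem{Koornwinder} T.H. Koornwinder, SIAM J. Math. Anal. {\bf 24} (1993) 795;
E. Koelink, math/9407214.
\bibitem{JK} W. Janke and S. Kappler, hep-lat/9509056.
\end{thebibliography}

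\end{document}
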